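\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\spn}{span}
\newcommand{\cP}{\mathcal{P}}

\title{Algebraic Shifting of Unions via a Distributive Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give one short proof of Nevo's two additive formulas for the
algebraic shifting of a union of simplicial complexes, and hence of the
identity
$\Delta(K\dot{\cup}L)=\Delta(\Delta(K)\dot{\cup}\Delta(L))$
conjectured by Kalai. Both formulas come from a distributive law for
three subspaces of the exterior algebra, which is checked by cutting a
monomial into two factors. The argument also applies to symmetric
shifting.
\end{abstract}

\section{Introduction}\label{intro}

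Kalai's algebraic shifting \cite{K84} replaces a simplicial complex $K$
by a shifted complex $\Delta(K)$ with the same face numbers; see
\cite{K02} for a survey. Here $\Delta$ is the exterior version of the
operator.

This note gives a short proof of Nevo's theorems \cite{N05} on the
shifting of a union, with which he settled Kalai's conjecture \cite{K02}
that
\begin{equation}\label{kalai}
\Delta(K\dot{\cup}L)=\Delta(\Delta(K)\dot{\cup}\Delta(L)).
\end{equation}
Throughout, $K$ and $L$ are simplicial complexes, each containing the
empty face, and $[n]$ is the vertex set of $K\cup L$. Write $\init_s(T)$
for the set of the $s$ smallest elements of $T$. For $S\subseteq[n]$ and
$i>0$ let
\[
I_S^i=\{T\subseteq[n]:\ |T|=|S|+i,\ \init_{|S|}(T)=S\}.
\]

\begin{thm}[{\cite[Theorem 1.1]{N05}}]\label{gen}
If $\dim(K\cap L)=d$, then for all $S\subseteq[n]$,
\[
|I_S^{d+2}\cap\Delta(K\cup L)|
=|I_S^{d+2}\cap\Delta(K)|+|I_S^{d+2}\cap\Delta(L)|.
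\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{N05}}]\label{simplex}
If $K\cap L$ is a full simplex on $h\geq0$ vertices, then for all $i>0$
and $S\subseteq[n]$,
\[
|I_S^i\cap\Delta(K\cup L)|
=|I_S^i\cap\Delta(K)|+|I_S^i\cap\Delta(L)|-|I_S^i\cap2^{[h]}|.
\]
\end{thm}

(In \cite{N05} the simplex is identified with its shifting $2^{[h]}$.)
Both theorems are special cases of the following one, which we prove
directly from the definition of $\Delta$.

\begin{thm}\label{main}
Let $i>0$, and assume:
\begin{itemize}
\item[$(*)$] if $T\subseteq[n]$ is a non-face of $\Delta(K\cap L)$ and
$|T|\geq i$, then the $i$ largest elements of $T$ also form a non-face.
\end{itemize}
Then for all $S\subseteq[n]$,
\begin{equation}\label{additive}
|I_S^i\cap\Delta(K\cup L)|+|I_S^i\cap\Delta(K\cap L)|
=|I_S^i\cap\Delta(K)|+|I_S^i\cap\Delta(L)|.
\end{equation}
\end{thm}

Nevo proves Theorem \ref{gen} by expressing the numbers
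$|I_S^i\cap\Delta(K)|$ through intersections of kernels of interior
products \cite[Propositions 3.1--3.3]{N05} and applying the snake lemma.
For Theorem \ref{simplex} he must also show that a connecting
homomorphism vanishes. To do so he reduces to complete complexes,
describes the image of a boundary map by two systems of linear equations,
and computes their ranks \cite[Proposition 4.5]{N05}. The method of
kernels is also used in his thesis \cite{N07}, and by Conca and R\"omer
\cite{CR} for the symmetric version of (\ref{kalai}).
Theorem \ref{simplex} has since been applied to surfaces \cite{KN,BNP}.

The proof below uses no interior products, exact sequences or systems of
equations, and it treats both theorems at once. From \cite{N05} we keep
the idea of comparing the two lexicographic segments whose difference is
$I_S^i$, and the easy arguments for Proposition \ref{ambient} and
Corollary \ref{explicit}. Reading $\Delta(K)$ from the leading terms of an
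ideal is standard \cite{AHH}. Our way of cutting a monomial in two is
modeled on the decomposition of Eliahou and Kervaire \cite{EK} for stable
ideals.

Outline: Section \ref{background} recalls the definition of $\Delta$, and
Section \ref{leading} restates it in terms of leading sets.
Section \ref{unions} proves the three theorems and (\ref{kalai}), and
ends with the symmetric case.

\section{Algebraic Background}\label{background}

Let $E=\bigoplus_rE_r$ be the exterior algebra of a real vector space
with basis $e_1,\dots,e_n$. Let $f_1,\dots,f_n$ be a generic basis, that
is, one whose $n^2$ coordinates are algebraically independent over
$\mathbb{Q}$. For $T=\{t_1<\dots<t_r\}$ put
$e_T=e_{t_1}\wedge\dots\wedge e_{t_r}$ and
$f_T=f_{t_1}\wedge\dots\wedge f_{t_r}$. Sets of equal size are ordered
lexicographically: $T'<T$ means that $|T'|=|T|$ and
$\min(T'\triangle T)\in T'$.

A complex $X$ whose vertices lie in $[n]$ has the graded ideal
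\[
J_X=\spn\{e_T:\ T\subseteq[n],\ T\notin X\}.
\]
Clearly
\begin{equation}\label{ideals}
J_{K\cup L}=J_K\cap J_L,\qquad J_{K\cap L}=J_K+J_L.
\end{equation}
The shifting of $X$ is
\begin{equation}\label{def}
\Delta(X)=\bigl\{T\subseteq[n]:\
f_T\notin J_X+\spn\{f_{T'}:T'<T\}\bigr\}.
\end{equation}
It indexes a homogeneous basis of $E/J_X$, so it has the same face
numbers as $X$. It depends neither on the generic basis nor on the labels
of the vertices \cite{BK}.

Two more standard facts are needed only after the three theorems have
been proved. First, $\Delta(X)$ is a \emph{shifted} complex: replacing a
vertex of a face by a smaller vertex outside that face gives a face
\cite{BK}. Second, $\Delta(\Delta(X))=\Delta(X)$ \cite{K90,K02}.

We compute all shiftings in the same algebra $E$. This is justified by
the following observation.

\begin{prop}\label{ambient}
If $X$ has $m\leq n$ vertices, then (\ref{def}) agrees with the shifting
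of $X$ computed on its own vertex set. In particular,
$\Delta(X)\subseteq2^{[m]}$.
\end{prop}

\begin{proof}
If $v$ is not a vertex of $X$, then $e_v\in J_X$. So $E/J_X$ is unchanged
when such $v$ are discarded, and the images of $f_1,\dots,f_m$ form a
generic basis of its degree one part. Let $T\not\subseteq[m]$. Expanding
each factor $f_t$ with $t>m$ in this basis writes $f_T$, modulo $J_X$, as
a combination of monomials $f_{T'}$ with $T'\subseteq[m]$ and $T'<T$.
Thus $T$ is not selected in (\ref{def}), and omitting it changes none of
the spans modulo $J_X$.
\end{proof}

\section{Shifting and Leading Sets}\label{leading}

The \emph{leading set} of a nonzero element $\sum_Tc_Tf_T$ of $E_r$ is
the lexicographically last $T$ with $c_T\neq0$. The leading sets of a
subspace $W\subseteq E_r$ are those of its nonzero elements. There are
exactly $\dim W$ of them, as one sees from a basis in echelon form.
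Definition (\ref{def}) now reads:
\begin{equation}\label{lead}
T\notin\Delta(X)\iff
T\text{ is the leading set of a homogeneous element of }J_X.
\end{equation}

\begin{prop}\label{count}
Let $\cP$ be a lexicographic initial segment of the $r$-subsets of $[n]$,
and let $P=\spn\{f_T:T\in\cP\}$. The leading sets of $P\cap J_X$ are the
members of $\cP\setminus\Delta(X)$. Hence
\[
\dim(P\cap J_X)=|\cP|-|\cP\cap\Delta(X)|.
\]
\end{prop}

\begin{proof}
A nonzero element of $E_r$ lies in $P$ if and only if its leading set
lies in $\cP$. Now apply (\ref{lead}).
\end{proof}

\section{Shifting a Union}\label{unions}

\subsection{A proof of Theorem \ref{main}}\label{mainproof}

Put $s=|S|$, and let $\cP$ be either of the two families
\[
\{T\in\tbinom{[n]}{s+i}:\ \init_s(T)\leq S\},\qquad
\{T\in\tbinom{[n]}{s+i}:\ \init_s(T)<S\}.
\]
Both are initial segments, and their difference is $I_S^i$. So it
suffices to prove (\ref{additive}) with $\cP$ in place of $I_S^i$. Let
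$P=\spn\{f_T:T\in\cP\}$. We claim the distributive law
\begin{equation}\label{dist}
P\cap(J_K+J_L)=(P\cap J_K)+(P\cap J_L).
\end{equation}

The right side is contained in the left side. It is therefore enough to
show that every leading set $T$ of the left side is a leading set of the
right side. By (\ref{ideals}) and Proposition \ref{count},
$T\in\cP\setminus\Delta(K\cap L)$. Cut $T$ into $R=\init_s(T)$ and the set
$Q$ of its $i$ largest elements. By $(*)$, $Q\notin\Delta(K\cap L)$. So by
(\ref{lead}), $Q$ is the leading set of $a+b$ for some $a\in J_K$ and
$b\in J_L$ of degree $i$.

Every $(s+i)$-set containing $R$ belongs to $\cP$, since its $s$ smallest
elements form a set that is at most $R$. As $J_K$ and $J_L$ are ideals,
\[
f_R\wedge a\in P\cap J_K\qquad\text{and}\qquad f_R\wedge b\in P\cap J_L.
\]
The sum of these two elements has leading set $T$. Indeed,
$f_R\wedge f_Q=f_T$, while for $Q'<Q$ the product $f_R\wedge f_{Q'}$ is
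either $0$ or $\pm f_{R\cup Q'}$ with $R\cup Q'<T$. This proves
(\ref{dist}).

By (\ref{ideals}) and (\ref{dist}), the spaces $P\cap J_K$ and
$P\cap J_L$ have intersection $P\cap J_{K\cup L}$ and sum
$P\cap J_{K\cap L}$. Thus
\[
\dim(P\cap J_{K\cup L})+\dim(P\cap J_{K\cap L})
=\dim(P\cap J_K)+\dim(P\cap J_L).
\]
By Proposition \ref{count}, this is (\ref{additive}) for $\cP$.\qed

\subsection{Proofs of Theorems \ref{gen} and \ref{simplex}}

\begin{proof}[Proof of Theorem \ref{gen}]
Take $i=d+2$. Like $K\cap L$, the complex $\Delta(K\cap L)$ has no face
with $i$ or more elements. So $(*)$ holds, and the second term of
(\ref{additive}) is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplex}]
By Proposition \ref{ambient} and a count of faces,
$\Delta(K\cap L)=2^{[h]}$. A set is a non-face of $2^{[h]}$ exactly when
its largest element exceeds $h$. So $(*)$ holds for every $i>0$.
\end{proof}

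\noindent\textbf{Remarks}: (1) Some hypothesis is needed in
Theorem \ref{main}. If $K$ and $L$ are paths with two edges whose union
is a $4$-cycle, then for $i=1$ and $S=\{1\}$ the two sides of
(\ref{additive}) are $3$ and $4$.

(2) Nevo asks what can be gained by using more of $\Delta(K\cap L)$ than
its dimension \cite[Section 4.1]{N05}. One answer is that
(\ref{additive}) holds whenever $K\cap L$ is \emph{$(i-1)$-Leray}, meaning
that its induced subcomplexes have no reduced real homology in dimensions
$\geq i-1$. Indeed, shifting preserves this property \cite{K02} (see also
\cite{AH}). A minimal non-face with $j$ elements induces a
$(j-2)$-sphere, so the minimal non-faces of $\Delta(K\cap L)$ have at most
$i$ elements. Hence a non-face $T$ with $|T|\geq i$ contains a non-face of
size $i$, and shiftedness gives $(*)$. For example, gluing along a forest
allows $i=2$.

\subsection{How to recover the faces of $\Delta(K\cup L)$?}

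The case $i=1$ of Theorem \ref{simplex} determines the whole shifted
complex. Disjoint unions are the case $h=0$.

\begin{cor}[{\cite[Theorems 4.2, 4.6 and Corollary 4.3]{N05}}]
\label{explicit}
Suppose that $K\cap L$ is a full simplex on $h\geq0$ vertices. Let
$S\subseteq[n]$ and $u=\max S$, with $u=0$ if $S=\emptyset$. For
$u<t\leq n$, the set $S\cup\{t\}$ belongs to $\Delta(K\cup L)$ if and only
if
\[
t-u\leq|I_S^1\cap\Delta(K)|+|I_S^1\cap\Delta(L)|-\max(h-u,0).
\]
In particular, $\Delta(K\cup L)$ is determined by $\Delta(K)$,
$\Delta(L)$ and $h$, and (\ref{kalai}) holds.
\end{cor}

\begin{proof}
The members of $I_S^1$ are $S\cup\{u+1\},\dots,S\cup\{n\}$. By
shiftedness, those in $\Delta(K\cup L)$ come first in this list, and
Theorem \ref{simplex} gives their number. For (\ref{kalai}), take $h=0$
and note that the pairs $(K,L)$ and $(\Delta(K),\Delta(L))$ have the same
shiftings.
\end{proof}

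\subsection{What about symmetric shifting?}

For symmetric shifting, \cite{N05} states the analogue of
Theorem \ref{simplex}, and leaves the analogue of Theorem \ref{gen} open
for $d\geq0$ \cite[Section 4.2, Remark (5)]{N05}. The argument above
gives both, with the help of some classical facts.

Replace $E$ by $\mathbb{R}[e_1,\dots,e_n]$, the ideal $J_X$ by the
Stanley--Reisner ideal, and subsets of $[n]$ by multisets. Write multisets
as weakly increasing sequences and order them lexicographically. Then
(\ref{def}) defines a family $G(X)$ of multisets. The symmetric shifting
of $X$ is given by
\begin{equation}\label{sym}
\{t_1<\dots<t_r\}\in\Delta^{\mathrm{sym}}(X)\iff
(t_1+r-1,\ t_2+r-2,\ \dots,\ t_r)\in G(X),
\end{equation}
and it has the same face numbers as $X$ \cite{K02}. The monomials $f_T$
with $T\notin G(X)$ span the reverse lexicographic generic initial ideal
of $J_X$, for the order $f_n>\dots>f_1$. We quote two facts about this
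ideal; see \cite{HH}.
\begin{itemize}
\item[(a)] It is strongly stable: increasing an entry of a multiset
outside $G(X)$ gives a multiset outside $G(X)$.
\item[(b)] It is generated in degrees at most $\dim X+2$. (The degrees of
its minimal generators are at most the regularity of $J_X$ \cite{BS},
which is at most $\dim X+2$ by Hochster's formula.)
\end{itemize}

\begin{cor}
Theorems \ref{gen} and \ref{simplex} hold for $\Delta^{\mathrm{sym}}$.
\end{cor}

\begin{proof}
Equation (\ref{ideals}), Propositions \ref{ambient} and \ref{count}, and
Subsection \ref{mainproof} carry over to $G$, with multisets in place of
sets. We check $(*)$ for $G(K\cap L)$. In the setting of
Theorem \ref{gen} take $i=d+2$. By (b), a multiset of size at least $i$
outside $G(K\cap L)$ contains one of size $i$ outside $G(K\cap L)$, and
then (a) gives $(*)$. In the setting of Theorem \ref{simplex},
$G(K\cap L)$ consists of all multisets on $[h]$, so $(*)$ holds for
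every $i$.

Thus the analogue of (\ref{additive}) holds for $G$, where one counts the
multisets of size $r=s+i$ with prescribed first $s$ entries. For
$|S|=s\geq1$, the correspondence (\ref{sym}) maps $I_S^i$, if it is
nonempty, bijectively onto such a family of multisets. This gives
(\ref{additive}) for $\Delta^{\mathrm{sym}}$. For $S=\emptyset$,
(\ref{additive}) is inclusion--exclusion for face numbers. Finally,
$\Delta^{\mathrm{sym}}(K\cap L)$ has dimension $d$ in the first setting
and equals $2^{[h]}$ in the second.
\end{proof}

\end{document}
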